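\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NS}{\operatorname{NS}}
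\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Kawaguchi-Silverman conjecture]
{Kawaguchi-Silverman conjecture via generic vanishing: the int-amplified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meng and Zhong proved the Kawaguchi-Silverman conjecture for all surjective endomorphisms of a $\Q$-factorial klt projective variety which carries an int-amplified endomorphism.
We give a short proof of their theorem, in which generic vanishing on an abelian variety replaces logarithmic differentials and toric fibrations.
The proof also shows that the totally invariant ramification case of Meng and Zhang never occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and it is $\Qbar$ whenever heights are involved.

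Fix a normal projective variety $X$, an ample divisor $H$ with Weil height $h_H\ge 1$, and a surjective endomorphism $f$ of $X$.
The growth of degrees and of heights under iteration is measured by the \textit{first dynamical degree} and the \textit{arithmetic degree}
$$
\delta_f\coloneqq\lim_{m\to\infty}\big((f^m)^*H\cdot H^{\dim X-1}\big)^{1/m},
\qquad
\alpha_f(x)\coloneqq\lim_{m\to\infty}h_H(f^m(x))^{1/m}.
$$
Both limits exist, $\delta_f$ is the spectral radius of $f^*$ on $\N^1(X)\coloneqq\NS(X)\otimes\mathbb{R}$, and $1\le\alpha_f(x)\le\delta_f$ (see \cite{KS16a,KS16b}).
We put $\delta_f=1$ if $X$ is a point.

\subsection{Kawaguchi-Silverman Conjecture}
Kawaguchi and Silverman \cite{KS16a} predicted that the upper bound is attained along every dense orbit.

\begin{conjecture}[KSC]
If the $f$-orbit of $x\in X(\Qbar)$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
\end{conjecture}

A surjective endomorphism $\I$ is \textit{int-amplified} if there is an ample divisor $H$ with $\I^*H-H$ ample.

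\begin{remark}
Among the known cases of KSC, the following are relevant here.
\begin{itemize}
\item[(i)] Polarized endomorphisms \cite{KS16b}.
\item[(ii)] Abelian varieties \cite{KS16b,Sil17}.
\item[(iii)] Smooth rationally connected varieties with an int-amplified endomorphism \cite{MZ22,MY22}.
\item[(iv)] Smooth varieties with a Fano contraction onto an abelian variety \cite{MWY25}.
\end{itemize}
\end{remark}

\noindent\textbf{Difficulty.}
Canonical heights prove KSC once we have a divisor $L$ with $f^*L\sim\delta_fL$ and Iitaka dimension $\kappa(X,L)>0$ (Lemma \ref{lem-height}).
In the essential case, the minimal model program (MMP) supplies a nef $L$ with $f^*L\sim\delta_fL$.
The problem is to find two independent sections of a multiple of $L$.

\subsection{Main result}
Our purpose is to give a short proof of the following theorem of Meng and Zhong \cite{MZg24}.

\begin{maintheorem}
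If a $\Q$-factorial klt projective variety $X$ over $\Qbar$ has an int-amplified endomorphism, then every surjective endomorphism $f$ of $X$ satisfies KSC.
\end{maintheorem}

The original proof begins with the reduction \cite[Theorem 1.7]{MZ22} to \textit{Case TIR} (totally invariant ramification).
In this case $X$ and $f$ are as in Main Theorem and satisfy, among other conditions, the following.
\begin{itemize}
\item $\kappa(X,-K_X)=0$.
\item Some prime divisor $D\sim_\Q-K_X$ satisfies $f^*D=\delta_fD$.
\item Some $f$-equivariant Fano contraction $X\to Y$ satisfies $\delta_f>\delta_{f|_Y}$.
\end{itemize}
Meng and Zhong make the logarithmic cotangent sheaf numerically flat on a quasi-\'etale cover by means of \cite{IMZ23}, and they obtain a toric fibration from \cite{DLB22}.
They then split this fibration, prove that it is Zariski locally trivial, resolve it equivariantly, and run a further MMP.

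We use none of these steps, nor the reduction to Case TIR.
We keep three inputs of that reduction: the equivariant MMP, Meng's characterization of $Q$-abelian varieties, and KSC for abelian varieties.
Apart from standard facts, the only tool we add is the generic vanishing theorem of Hacon \cite{Hac04}, a formal consequence of Fourier-Mukai duality.

\subsection{Strategy: abelian cover and principal parts}
We construct sections of $L$ directly, in the following setting.

\begin{definition}
Let $\pi\colon X\to Y$ be an $f$-equivariant fibration with $\dim X>\dim Y$.
A \textit{dominant eigendivisor} is a $\pi$-ample Cartier divisor $L$ such that $f^*L\sim qL$ for an integer $q>\delta_{f|_Y}$.
\end{definition}

By induction on the dimension, we only need to treat a Fano contraction with a dominant eigendivisor $L$.
If $K_X+tL$ is not pseudo-effective for large $t$, then an $L$-trivial MMP carries $L$ to a variety of smaller dimension, and the induction applies again.
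Otherwise, we can make the base an abelian variety.

\begin{theorem}[Equivariant abelian cover]\label{thm-cover}
Let $f$ be a surjective endomorphism of a $\Q$-factorial klt projective variety $X$ which has an int-amplified endomorphism.
Let $\tau\colon X\to Y$ be an $f$-equivariant Fano contraction with a dominant eigendivisor $L$.
Suppose that $K_X+tL$ is pseudo-effective for some $t\in\Q$.
Then $-K_X$ is nef, and there is a commutative diagram
$$\xymatrix{
\widehat X\ar[r]^{\mu}\ar[d]_{\pi}&X\ar[d]^{\tau}\\
A\ar[r]^{\nu}&Y
}$$
in which $\pi$ is a fibration onto an abelian variety, $\nu$ is finite surjective, $\mu$ is a quasi-\'etale cover, and $f$ and $f|_Y$ lift compatibly to $\widehat X$ and $A$.
\end{theorem}

\begin{theorem}[Positivity of the Iitaka dimension]\label{thm-kappa}
Let $f$ be a surjective endomorphism of a klt projective variety $X$ with $-K_X$ nef.
Let $\pi\colon X\to A$ be an $f$-equivariant fibration onto an abelian variety, with a dominant eigendivisor $L$.
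Then $\kappa(X,L)>0$.
\end{theorem}

Theorem \ref{thm-kappa} is the main point, and its proof has three steps.
By generic vanishing, $\pi_*\OO_X(mL)$ is an iterated extension of elements of $\Pic^0(A)$.
These elements span a polytope preserved by $q^{-1}(f|_A)^*$, so the inequality $q>\delta_{f|_A}$ forces them to be torsion.
If $\kappa(X,L)=0$, we then find a nonzero principal part along a member of $|mL|$.
Its pullbacks under the iterates of $f$ are linearly independent, while their obstructions lie in the finite-dimensional space $H^1(X,\OO_X)$.
This produces a second section.

Theorem \ref{thm-kappa} does not ask for $\Q$-factoriality, so the cover $\widehat X$ never has to be resolved.
The two theorems also settle the existence part of \cite[Question 1.8]{MZ22}, which is left open in the last remark of \cite{MZg24}.

\begin{corollary}\label{cor-tir}
Under the assumptions of Theorem \ref{thm-cover}, we have $\kappa(X,L)>0$.
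In particular, Case TIR does not occur.
\end{corollary}

\begin{remark}
Several of our ideas come from, or are close to, earlier work.
\begin{itemize}
\item[(i)] The induction along an equivariant MMP, including the passage to a second Fano contraction, follows Matsuzawa \cite{Mat20} and Meng and Zhang \cite{MZ22}.
Versions of the lemmas of Section \ref{sec-eigen} appear in \cite{MZ22,MWY25}.
\item[(ii)] The cover in Theorem \ref{thm-cover} is built from the multiple fibres of $\tau$.
This device is due to Matsuzawa and Yoshikawa \cite{MY21,Yos21}, and such covers are applied to Case TIR in \cite[Section 6]{MMSZ23}.
We prove the version that we need.
\item[(iii)] The result closest to Theorem \ref{thm-kappa} is \cite[Theorem 1.3]{MWY25}.
It treats a Fano contraction of a smooth variety with a dense orbit, and its proof uses a characterization of toric fibres.
Nasserden and Zotine \cite{NZ23} had treated projective bundles over elliptic curves through the classification of vector bundles.
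\item[(iv)] Hacon \cite[Section 5]{Hac04} uses generic vanishing to find unipotent bundles in direct images.
Flatness of suitable direct images when $-K_X$ is nef is a theme of Cao \cite{Cao19}.
Lemma \ref{lem-polar} is a dynamical form of the classical count of principal parts behind Riemann's inequality.
\end{itemize}
\end{remark}

\section{Preliminary}

This section fixes the terminology and states the results that we quote.

\subsection{Varieties, divisors and fibrations}
We follow \cite{KM98} for singularities and the MMP.
A \textit{fibration} is a surjective morphism $X\to Y$ of normal projective varieties with connected fibres and $\dim X>\dim Y$.
A prime divisor of $X$ is \textit{vertical} if it does not dominate $Y$.
A \textit{Fano contraction} is a fibration $\tau\colon X\to Y$ which is the contraction of a $K_X$-negative extremal ray of a $\Q$-factorial klt variety.
Then $\Pic(X)/\tau^*\Pic(Y)\cong\mathbb{Z}$, and $Y$ is $\Q$-factorial and klt (see \cite[Corollaries 3.17 and 3.18]{KM98} and \cite{Fuj99}).

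A finite surjective morphism $\mu\colon X'\to X$ of normal varieties has an effective ramification divisor $R_\mu=K_{X'}-\mu^*K_X$.
It is a \textit{quasi-\'etale cover} if $R_\mu=0$, and then $X'$ is klt if $X$ is.
A variety is \textit{$Q$-abelian} if it has a quasi-\'etale cover by an abelian variety.

For a $\Q$-Cartier divisor $B$ on a projective variety of dimension $e\ge1$, we have
\begin{equation}\label{eq-hodge}
B\cdot H^{e-1}=0\ \text{ for all ample }H\quad\Longrightarrow\quad B\equiv0.
\end{equation}
Indeed, if $e\ge 2$, varying $H$ in the direction of $B$ gives $B^2\cdot H^{e-2}=0$, and the Hodge index theorem applies.

\subsection{Sheaves on abelian varieties}
Consider the following condition on a coherent sheaf $\E$ on an abelian variety $A$.
\begin{itemize}
\item[(V)] $H^i(A',\varphi^*\E\otimes\OO_{A'}(H'))=0$ for all $i>0$, all isogenies $\varphi\colon A'\to A$, and all ample divisors $H'$ on $A'$.
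\end{itemize}

\begin{theorem}[{see \cite[Theorem 1.2 and Corollary 3.2]{Hac04}}]\label{thm-gv}
If $\E\neq0$ satisfies \textup{(V)}, then $\Hom(P,\E)\ne0$ for some $P\in\Pic^0(A)$.
\end{theorem}

Condition (V) implies the hypothesis of \cite[Theorem 1.2]{Hac04}, as shown in the proof of \cite[Theorem 4.1]{Hac04}.

We call $\E$ \textit{homogeneous} if it has a finite filtration whose successive quotients belong to $\Pic^0(A)$.
These quotients are its \textit{factors}, and $\E$ is \textit{unipotent} if they are all trivial.
A nontrivial element of $\Pic^0(A)$ has no cohomology.
Hence a homogeneous $\E$ is a direct sum of bundles $P\otimes\mathcal{U}_P$ with $\mathcal{U}_P$ unipotent (cf.~\cite{Muk78}), and
\begin{equation}\label{eq-factor}
P\text{ is a factor of }\E\iff\Hom(P,\E)\ne0\iff\Hom(\E,P)\ne0.
\end{equation}

\subsection{Endomorphisms and dynamical invariants}
A surjective endomorphism $f$ of a projective variety $X$ is finite, and $f^*$ is an automorphism of $\N^1(X)$ which maps the ample cone onto itself.
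A dominant rational map $\pi\colon X\dashrightarrow Y$ is \textit{$f$-equivariant} if $\pi\circ f=f|_Y\circ\pi$ for a surjective endomorphism $f|_Y$ of $Y$.

\begin{theorem}\label{thm-int}
Let $\I$ be an int-amplified endomorphism of a klt projective variety $X$.
\begin{enumerate}
\item The eigenvalues of $\I^*$ on $\N^1(X)$ have modulus $>1$.
Being int-amplified descends along equivariant surjective morphisms, and it passes in both directions along equivariant generically finite dominant rational maps \cite[Theorem 1.1, Lemmas 3.4 and 3.5]{Men20}.
\item $-K_X$ is pseudo-effective.
If $K_X$ is pseudo-effective too, then $X$ is $Q$-abelian \cite[Theorems 1.5 and 1.9]{Men20}.
\item If $X$ is $\Q$-factorial and $f$ is any surjective endomorphism, then every finite sequence of steps of a $K_X$-MMP, Fano contractions included, is equivariant for an iterate of $f$ \cite[Theorem 1.1]{MZ20}.
\end{enumerate}
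\end{theorem}

\begin{theorem}\label{thm-qab}
A surjective endomorphism of a $Q$-abelian variety lifts to some quasi-\'etale cover by an abelian variety \textup{(}\cite{NZ10}, \cite[Corollary 8.2]{CMZ20}\textup{)}, and it satisfies KSC \textup{(}\cite[Theorem 2]{Sil17}, \cite[Theorem 2.8]{MZ22}\textup{)}.
\end{theorem}

KSC for $f$ is equivalent to KSC for any iterate of $f$.
We need two more elementary facts on heights.

\begin{lemma}[{see \cite[Lemmas 2.4 and 2.5]{MZ22}}]\label{lem-ksc}
Let $X\dashrightarrow Y$ be an $f$-equivariant dominant rational map of projective varieties.
Then $\delta_{f|_Y}\le\delta_f$, with equality if $\dim X=\dim Y$.
If $\delta_{f|_Y}=\delta_f$, then KSC for $f|_Y$ implies KSC for $f$.
\end{lemma}

\begin{lemma}[{see \cite[Proposition 3.6]{Mat20}}]\label{lem-height}
Let $f$ be a surjective endomorphism of a normal projective variety $X$ with $\delta_f>1$.
If $f^*L\sim\delta_fL$ for a Cartier divisor $L$ with $\kappa(X,L)>0$, then $f$ satisfies KSC.
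\end{lemma}

\section{Dominant eigendivisors}\label{sec-eigen}

In this section, we construct dominant eigendivisors and compute one intersection number.

\begin{lemma}\label{lem-pic}
Let $g$ be a surjective endomorphism of a normal projective variety $Y$.
Let $q$ be a positive integer such that neither $q$ nor $q^2$ is an eigenvalue of $g^*$ on $\N^1(Y)$.
Then $g^*-q$ is bijective on $\Pic(Y)_\Q\coloneqq\Pic(Y)\otimes\Q$.
\end{lemma}

\begin{proof}
The map is bijective on $\NS(Y)_\Q$, so it suffices to show that it is an isogeny of $\Pic^0(Y)$.
If not, then by duality $\Alb(Y)$ has a nonzero quotient $A$ on which $g$ induces multiplication by $q$ followed by a translation.
The morphism $Y\to A$ is not constant.
So an ample class of $A$ pulls back to an eigenvector of $g^*$ with eigenvalue $q^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-exist}
An $f$-equivariant Fano contraction $\tau\colon X\to Y$ with $\delta_f>\delta_{f|_Y}$ has a dominant eigendivisor, with $q=\delta_f$.
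\end{lemma}

\begin{proof}
Write $g=f|_Y$.
On $\Pic(X)/\tau^*\Pic(Y)\cong\mathbb{Z}$, the map $f^*$ is multiplication by a positive integer $q$, and $q=\delta_f$ because $\delta_f>\delta_g$.
Take an ample Cartier divisor $M$ and write $f^*M\sim qM+\tau^*N$.
By Lemma \ref{lem-pic}, we have $N\sim_\Q g^*N'-qN'$ for some $\Q$-Cartier divisor $N'$.
Let $L$ be a sufficiently divisible multiple of $M-\tau^*N'$.
\end{proof}

\begin{lemma}\label{lem-num}
Let $\pi\colon X\to Y$ be an $f$-equivariant fibration with $Y$ $\Q$-factorial, and let $L$ be a dominant eigendivisor.
Put $e=\dim Y$ and $d=\dim X-e$.
Then $L$ is nef.
If $e\geq1$, then
$$L^{d+1}\cdot(\pi^*H)^{e-1}=0\quad\text{for every ample divisor $H$ on $Y$.}$$
\end{lemma}

\begin{proof}
Write $g=f|_Y$, and choose $H_0$ with $L+\pi^*H_0$ ample.
Since $q>\delta_g$, the ample classes $q^{-m}(f^m)^*(L+\pi^*H_0)$ converge to $L$.
So $L$ is nef.

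Pulling back the positive number $L^d\cdot(\pi^*H)^e$ by $f$, we get $\deg f=q^d\deg g$.
Consider the divisor class $W\coloneqq\pi_*(L^{d+1})$ on $Y$.
The projection formula gives $W\cdot H^{e-1}=L^{d+1}\cdot(\pi^*H)^{e-1}$ and
\begin{align*}
q^{d+1}\,W\cdot(g^*H)^{e-1}&=(f^*L)^{d+1}\cdot(f^*\pi^*H)^{e-1}\\
&=(\deg f)\,W\cdot H^{e-1}=q^d\,g^*W\cdot(g^*H)^{e-1}.
\end{align*}
Thus $g^*W\equiv qW$ by \eqref{eq-hodge}.
As $q>\delta_g$, we conclude that $W\equiv0$.
\end{proof}

\section{Equivariant abelian cover, Proof of Theorem \ref{thm-cover}}

We first describe the vertical divisors of a Fano contraction.

\begin{lemma}\label{lem-vertical}
The vertical prime divisors of a Fano contraction $\tau\colon X\to Y$ are exactly the sets $\tau^{-1}(\Gamma)$, where $\Gamma$ is a prime divisor of $Y$.
\end{lemma}

\begin{proof}
A vertical prime divisor $G$ misses a general fibre, so it is trivial on the contracted ray.
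Hence $G$ contains every contracted curve that it meets.
The fibres being connected, $G=\tau^{-1}(\tau(G))$.
Given $\Gamma$, we apply this to a component of $\tau^*\Gamma$ dominating $\Gamma$, and see that $\tau^{-1}(\Gamma)$ is a prime divisor.
Finally, every vertical prime divisor lies in some $\tau^{-1}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cover}]
We may assume $e\coloneqq\dim Y\ge1$.
Put $d=\dim X-e$, and let $v>0$ be the degree of $L$ on a general fibre.
By Theorem \ref{thm-int}(3), $\tau$ is equivariant for some int-amplified endomorphism $\I$.
Below, $h$ stands for either $f$ or $\I$, and $h_Y\coloneqq h|_Y$.

\medskip
\noindent\textbf{Step 1.} \textit{$-K_X$ is nef, and $R_h$ has no vertical component.}

For $H$ ample on $Y$, put $\gamma_H\coloneqq L^d\cdot(\tau^*H)^{e-1}$.
By Lemma \ref{lem-num}, this curve class is non-negative on pseudo-effective divisors, and
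\begin{equation}\label{eq-gamma}
(aL+\tau^*B)\cdot\gamma_H=v\,B\cdot H^{e-1}
\end{equation}
for all $a\in\Q$ and all $\Q$-divisors $B$ on $Y$.
Write $-K_X\equiv aL+\tau^*B$ with $a>0$.
Both $-K_X$ and $K_X+tL$ are pseudo-effective, the former by Theorem \ref{thm-int}(2).
So $B\cdot H^{e-1}=0$ for all ample $H$.
By \eqref{eq-hodge}, $-K_X\equiv aL$, which is nef.

Next, write $h^*L\equiv bL+\tau^*B'$ with $b>0$, and put $H'=h_Y^*H$.
Pulling back the equality of Lemma \ref{lem-num} by $h$ and expanding, we obtain
$$0=(bL+\tau^*B')^{d+1}\cdot(\tau^*H')^{e-1}=(d+1)\,b^d\,v\,B'\cdot (H')^{e-1}.$$
Since $R_h\equiv a(h^*L-L)$, it follows from \eqref{eq-gamma} that $R_h\cdot\gamma_{H'}=0$.
But $\gamma_{H'}$ is positive on every vertical prime divisor, by Lemma \ref{lem-vertical} and \eqref{eq-gamma}.
So no component of $R_h$ is vertical.

\medskip
\noindent\textbf{Step 2.} \textit{The divisor of multiple fibres.}

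For a prime divisor $\Gamma$ of $Y$, write $\tau^*\Gamma=m_\Gamma\,\tau^{-1}(\Gamma)$.
The $m_\Gamma$ are positive integers, almost all equal to $1$.
Put
$$\Delta\coloneqq\sum_\Gamma\Big(1-\frac1{m_\Gamma}\Big)\Gamma.$$
Let $\Gamma'=h_Y(\Gamma)$, and let $\epsilon$ be the ramification index of $h_Y$ along $\Gamma$.
Compare the coefficients of $\tau^{-1}(\Gamma)$ in $h^*\tau^*\Gamma'=\tau^*h_Y^*\Gamma'$.
By Step 1 we get $m_{\Gamma'}=\epsilon\,m_\Gamma$, which says that $R_{h_Y}+\Delta=h_Y^*\Delta$.
Fix a nonzero rational $e$-form $\eta$ on $Y$ and take $K_Y=\Div(\eta)$.
Writing $h_Y^*\eta=j_h\eta$ with $j_h\in\kk(Y)^\times$, we obtain an equality of $\Q$-divisors
\begin{equation}\label{eq-crepant}
h_Y^*(K_Y+\Delta)=K_Y+\Delta+\Div(j_h).
\end{equation}
By Theorem \ref{thm-int}(1), Lemma \ref{lem-pic} applies to $\I|_Y$ with the integer $1$.
Hence $K_Y+\Delta\sim_\Q0$.

\medskip
\noindent\textbf{Step 3.} \textit{The index one cover.}

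Let $r>0$ be the least integer such that $r(K_Y+\Delta)=\Div(u)$ for some $u\in\kk(Y)^\times$.
By minimality, $\kk(Y)[w]/(w^r-u)$ is a field.
Let $\nu_1\colon Y_1\to Y$ be the normalization of $Y$ in this field.
Its ramification index over $\Gamma$ is the denominator of $\operatorname{ord}_\Gamma(u)/r$, namely $m_\Gamma$.
Therefore
$$K_{Y_1}=\nu_1^*(K_Y+\Delta)=\Div(w)\sim0.$$
By \eqref{eq-crepant}, we have $h_Y^*u=(c_hj_h)^ru$ for some $c_h\in\kk^\times$.
So $w\mapsto c_hj_hw$ extends $h_Y^*$ to $\kk(Y_1)$, and $h_Y$ lifts to $Y_1$.
The lift of $\I|_Y$ is int-amplified by Theorem \ref{thm-int}(1).

The generic fibre of $\tau$ is geometrically integral, so $X\times_YY_1$ has a unique component dominating $Y_1$.
Let $X_1$ be its normalization, and let $\tau_1\colon X_1\to Y_1$ be the induced fibration.
We have $\kk(X_1)=\kk(X)(w)$, and every coefficient of $\Div(\tau^*u)$ is divisible by $r$ by Lemma \ref{lem-vertical}.
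So $X_1\to X$ is quasi-\'etale.
In particular, $X_1$ is klt and $-K_{X_1}$ is $\tau_1$-ample.

\medskip
\noindent\textbf{Step 4.} \textit{The abelian cover.}

By Kawamata-Viehweg vanishing, $R\tau_{1*}\OO_{X_1}=\OO_{Y_1}$.
As $X_1$ has rational singularities, so does $Y_1$ by \cite[Theorem 1]{Kov00}.
Since $K_{Y_1}$ is Cartier, $Y_1$ is canonical \cite[Corollary 5.24]{KM98}.
Thus $Y_1$ is $Q$-abelian by Theorem \ref{thm-int}(2).
By Theorem \ref{thm-qab}, $f|_Y$ lifts further to an endomorphism $g_A$ of an abelian variety $A$ which is a quasi-\'etale cover of $Y_1$.

Let $\widehat X$ be the normalization of the component of $X\times_YA$ dominating $A$.
Then $\widehat X\to A$ is a fibration, and $f\times g_A$ induces a lift of $f$ to $\widehat X$.
By Lemma \ref{lem-vertical}, no divisor of $X_1$ is mapped into a subset of $Y_1$ of codimension at least two.
Hence $\widehat X\to X_1$ is quasi-\'etale, and so is $\widehat X\to X$.
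\end{proof}

\section{Positivity of the Iitaka dimension, Proof of Theorem \ref{thm-kappa}}

The following lemma is our source of sections.

\begin{lemma}\label{lem-polar}
Let $f$ be a surjective endomorphism of a normal projective variety $X$.
Let $D$ be an effective Cartier divisor with $f^*D=qD$ for an integer $q\ge2$.
If $H^0(X,\OO_X(D)/\OO_X)\ne0$, then $\kappa(X,D)>0$.
\end{lemma}

\begin{proof}
The components of $D$ are permuted by $f$.
After iteration, we may assume that $f^*G=qG$ for each component $G$.

A nonzero section $\sigma$ of $\OO_X(D)/\OO_X$ is given on an open cover by local sections $u_i$ of $\OO_X(D)$, viewed as rational functions, whose differences are regular.
Their polar divisors glue to a divisor $Z\le D$, and $Z\ne0$ because $X$ is normal.
The functions $u_i\circ f^k$ define a section $\sigma_k$ of $\OO_X(q^kD)/\OO_X$ with polar divisor $(f^k)^*Z=q^kZ$.

Put $N=h^1(X,\OO_X)$.
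The sections $\sigma_0,\dots,\sigma_N$ have distinct pole orders along a component of $Z$.
So they are linearly independent in the middle term of the exact sequence
$$H^0(X,\OO_X(q^ND))\longrightarrow H^0(X,\OO_X(q^ND)/\OO_X)\longrightarrow H^1(X,\OO_X).$$
Hence the first map is nonzero, and $H^0(X,\OO_X(q^ND))$ contains a non-constant function.
\end{proof}

For the rest of this section, we assume the hypotheses of Theorem \ref{thm-kappa}.
If $A$ is a point, then $L$ is ample and there is nothing to prove.
So let $e\coloneqq\dim A\ge1$, and put
$$d=\dim X-e,\qquad g=f|_A,\qquad\E_m\coloneqq\pi_*\OO_X(mL)\quad(m\ge1).$$
Replacing $L$ by a multiple, we may assume that $L$ is $\pi$-very ample and that all the multiplication maps $\E_1^{\otimes m}\to\E_m$ are surjective.
Each $\E_m$ is then torsion free of rank at least two.

\begin{lemma}\label{lem-homog}
Each $\E_m$ is homogeneous.
\end{lemma}

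\begin{proof}
We first check (V).
Let $\varphi\colon A'\to A$ be an isogeny and $H'$ an ample divisor on $A'$.
Let $\pi'\colon X'\to A'$ and $L'$ be the base changes of $\pi$ and $L$.
As $X'\to X$ is \'etale, $X'$ is klt and $-K_{X'}$ is nef.
The divisor $L'$ is $\pi'$-ample, and it is nef by Lemma \ref{lem-num}.
So $mL'+\pi'^*H'-K_{X'}$ is ample.
By Kawamata-Viehweg vanishing, $\OO_{X'}(mL'+\pi'^*H')$ has neither higher cohomology nor higher direct images.
Its direct image is $\varphi^*\E_m\otimes\OO_{A'}(H')$, and (V) follows.

Fix a very ample divisor $H$ on $A$.
We next show that every subsheaf $\F\subseteq\E_m$ has degree $c_1(\F)\cdot H^{e-1}\le0$.
Let $C$ be the curve cut out by $e-1$ general members of $|H|$.
Then $X_C\coloneqq\pi^{-1}(C)$ is integral, and $\F|_C$ is a locally free subsheaf of $\pi_*\OO_{X_C}(mL)$.
Suppose that $\deg\F|_C>0$.
The first term $\mathcal{V}$ of its Harder-Narasimhan filtration is semistable of positive degree, hence ample \cite{Har71}.
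For a point $c\in C$ and $k\gg1$, the bundle $\Sym^k\mathcal{V}\otimes\OO_C(-c)$ is therefore globally generated.
Its map to $\pi_*\OO_{X_C}(kmL)\otimes\OO_C(-c)$ is nonzero, since $X_C$ is integral.
So $kmL|_{X_C}-\pi^*c$ is linearly equivalent to an effective divisor.
By Lemma \ref{lem-num}, its intersection with $L^d$ equals $-L^d\cdot\pi^*c<0$.
This is impossible, as $L$ is nef.

Finally, we show by induction on the rank that a torsion free sheaf $\E$ is homogeneous if it satisfies (V) and has no subsheaf of positive degree.
If $\E\ne0$, then Theorem \ref{thm-gv} gives an inclusion $P\subseteq\E$ with $P\in\Pic^0(A)$.
The saturation of $P$ has reflexive hull $P\otimes\OO_A(G)$ with $G\ge0$, and the degree bound forces $G=0$.
So $\E/P$ is torsion free.
Since $P$ has degree zero and satisfies (V), the quotient $\E/P$ inherits both hypotheses from $\E$.
This completes the induction.
\end{proof}

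\begin{lemma}\label{lem-torsion}
We have $\kappa(X,L)\ge0$, and the factors of each $\E_m$ are torsion in $\Pic^0(A)$.
\end{lemma}

\begin{proof}
We write $\Pic^0(A)$ additively.
Let $\Sigma_m$ be the set of factors of $\E_m$, which is finite and non-empty.
By \eqref{eq-factor},
$$\Sigma_m=\{P\in\Pic^0(A)\,:\,|mL-\pi^*P|\ne\emptyset\}.$$
Every $P\in\Sigma_m$ receives a nonzero map from $\E_m$, hence from $\E_1^{\otimes m}$.
So $P$ is a sum of $m$ elements of $\Sigma_1$.

In the $\Q$-vector space $\Pic^0(A)_\Q$, consider the convex set
$$\Pi\coloneqq\{P\in\Pic^0(A)_\Q\,:\,\kappa(X,L-\pi^*P)\ge0\}=\bigcup_{m\ge1}\tfrac1m\Sigma_m.$$
By the above, $\Pi$ is the convex hull of the image of $\Sigma_1$, so it is a non-empty polytope.
The map $T\coloneqq q^{-1}g^*$ is a linear automorphism of $\Pic^0(A)_\Q$, and
$$f^*(L-\pi^*P)\sim_\Q q\,\big(L-\pi^*T(P)\big).$$
Pullback by $f$ preserves the Iitaka dimension, so $T(\Pi)=\Pi$.
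Hence some power $T^s$ fixes every vertex $P$ of $\Pi$, that is, $(g^s)^*P=q^sP$.
Since $q^s>\delta_{g^s}$, Lemma \ref{lem-pic} gives $P=0$.
Thus $\Pi=\{0\}$, which implies both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kappa}]
By Lemma \ref{lem-torsion}, there is an effective divisor $D\sim mL$ for some $m\ge1$.
Suppose that $\kappa(X,L)=0$.
Then $D$ is the only effective $\Q$-divisor in its $\Q$-linear equivalence class.
In particular, $f^*D=qD$.

Let $P$ be a factor of $\E_m$.
The system $|mL-\pi^*P|$ is non-empty, and its only possible member is $D$ because $P$ is torsion.
So $\pi^*P$ is trivial, and so is $P=\pi_*\pi^*P$.
Thus $\E_m\cong\pi_*\OO_X(D)$ is unipotent.

As $h^0(A,\E_m)=1$, the first term of a filtration of $\E_m$ with quotients $\OO_A$ is the subsheaf $\pi_*\OO_X\subseteq\pi_*\OO_X(D)$.
There is a second term, since $\E_m$ has rank at least two.
It gives a nonzero global section of
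$$\pi_*\OO_X(D)/\pi_*\OO_X\subseteq\pi_*\big(\OO_X(D)/\OO_X\big).$$
Now Lemma \ref{lem-polar} yields $\kappa(X,D)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tir}]
Take the diagram of Theorem \ref{thm-cover}.
Then $\widehat X$ is klt and $-K_{\widehat X}=-\mu^*K_X$ is nef.
By Lemma \ref{lem-ksc}, $f|_Y$ and its lift to $A$ have the same dynamical degree, so $\mu^*L$ is a dominant eigendivisor for $\pi$.
Theorem \ref{thm-kappa} gives $\kappa(X,L)=\kappa(\widehat X,\mu^*L)>0$.

In Case TIR, a Cartier multiple $L$ of $D\sim_\Q-K_X$ is a dominant eigendivisor, and $K_X+L$ is pseudo-effective.
So $\kappa(X,-K_X)>0$, contrary to the definition of that case.
\end{proof}

\section{Proof of Main Theorem}

We first recall how to run an MMP which is trivial for a given nef divisor.

\begin{lemma}\label{lem-mmp}
Let $X$ be a $\Q$-factorial klt projective variety of dimension $n$, and put $t=2n+1$.
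Let $L$ be a nef Cartier divisor such that $K_X+tL$ is not pseudo-effective.
Then there is a $K_X$-MMP $X\dashrightarrow X'\to Z$, ending with a Fano contraction, such that at each step the transform of $L$ is linearly equivalent to the pullback of a Cartier divisor under the extremal contraction.
\end{lemma}

\begin{proof}
Choose an ample $\Q$-divisor $H$ such that $K_X+tL+H$ is not pseudo-effective, and a klt boundary $\Theta\sim_\Q tL+H$.
By \cite[Corollaries 1.3.3 and 1.4.2]{BCHM10}, a $(K_X+\Theta)$-MMP with scaling of a multiple of $H$ ends with a Mori fibre space.

We keep the same letters for the transforms, and assume inductively that $L$ is nef and Cartier.
The ray $R$ to be contracted satisfies
$$(K_X+tL+H)\cdot R<0=(K_X+tL+H+\lambda H)\cdot R$$
for some $\lambda>0$.
Hence $H\cdot R>0$, so $(K_X+tL)\cdot R<0$ and $K_X\cdot R<0$.
By the cone theorem \cite[Theorem 3.7]{KM98}, $R$ is spanned by a curve $C$ with $-K_X\cdot C\le2n$.
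Then $0\le tL\cdot C<2n$, which forces $L\cdot C=0$.
By the same theorem, $L$ descends to a nef Cartier divisor under the contraction of $R$.
So its next transform is again nef and Cartier.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We use induction on $n=\dim X$, the case $n=0$ being trivial.
If $K_X$ is pseudo-effective, then we conclude by Theorems \ref{thm-int}(2) and \ref{thm-qab}.
Assume that it is not.

By Theorem \ref{thm-int}, each MMP below is $f$-equivariant after iteration, and every variety in it satisfies the hypothesis of Main Theorem.
By Lemma \ref{lem-mmp} with $L=0$ and Lemma \ref{lem-ksc}, we may thus assume that $X$ has an $f$-equivariant Fano contraction $\tau\colon X\to Y$.
If $\delta_{f|_Y}=\delta_f$, then we are done by induction and Lemma \ref{lem-ksc}.
Otherwise, Lemmas \ref{lem-exist} and \ref{lem-num} provide a nef dominant eigendivisor $L$ with $f^*L\sim\delta_fL$.

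If $K_X+(2n+1)L$ is pseudo-effective, then $\kappa(X,L)>0$ by Corollary \ref{cor-tir}.
So $f$ satisfies KSC by Lemma \ref{lem-height}.

If it is not, take the map $X\dashrightarrow Z$ of Lemma \ref{lem-mmp}.
Then $L$ descends to a divisor $L_Z\not\equiv0$ on $Z$, in the sense that $L$ and $L_Z$ have numerically equivalent pullbacks to the graph of this map.
The graph is stable under $f\times f|_Z$, so $(f|_Z)^*L_Z\equiv\delta_fL_Z$.
Therefore $\delta_{f|_Z}=\delta_f$.
Since $\dim Z<n$, we conclude by induction and Lemma \ref{lem-ksc}.
\end{proof}

\begin{remark}
The inequality $q>\delta_{f|_A}$ cannot be dropped from Theorem \ref{thm-kappa}.
Let $A$ be an elliptic curve and let $P\in\Pic^0(A)$ be non-torsion.
The surface $X=\mathbb{P}_A(\OO_A\oplus P)$ has $-K_X$ nef and compactifies a semi-abelian surface.
Multiplication by $q\ge2$ extends to an endomorphism $f$ of $X$, and a boundary section $L$ satisfies $f^*L=qL$ and $\kappa(X,L)=0$.
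Here $\delta_{f|_A}=q^2$, and the polytope $\Pi$ is a segment fixed pointwise by $T$.
\end{remark}

\begin{thebibliography}{MMSZ23}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan,
\textit{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cao19]{Cao19}
J.~Cao,
\textit{Albanese maps of projective manifolds with nef anticanonical bundles},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 1137--1154.

\bibitem[CMZ20]{CMZ20}
P.~Cascini, S.~Meng and D.-Q.~Zhang,
\textit{Polarized endomorphisms of normal projective threefolds in arbitrary characteristic},
Math. Ann. \textbf{378} (2020), 637--665.

\bibitem[DLB22]{DLB22}
S.~Druel and F.~Lo~Bianco,
\textit{Numerical characterization of some toric fiber bundles},
Math. Z. \textbf{300} (2022), 3357--3382.

\bibitem[Fuj99]{Fuj99}
O.~Fujino,
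\textit{Applications of Kawamata's positivity theorem},
Proc. Japan Acad. Ser. A Math. Sci. \textbf{75} (1999), 75--79.

\bibitem[Hac04]{Hac04}
C.~D.~Hacon,
\textit{A derived category approach to generic vanishing},
J. Reine Angew. Math. \textbf{575} (2004), 173--187; arXiv:math/0308198.

\bibitem[Har71]{Har71}
R.~Hartshorne,
\textit{Ample vector bundles on curves},
Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem[IMZ23]{IMZ23}
M.~Iwai, S.~Matsumura and G.~Zhong,
\textit{Positivity of tangent sheaves of projective klt varieties},
preprint, 2023.

\bibitem[KS16a]{KS16a}
S.~Kawaguchi and J.~H.~Silverman,
\textit{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties},
J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem[KS16b]{KS16b}
S.~Kawaguchi and J.~H.~Silverman,
\textit{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties},
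Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\textit{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Kov00]{Kov00}
S.~J.~Kov\'acs,
\textit{A characterization of rational singularities},
Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem[Mat20]{Mat20}
Y.~Matsuzawa,
\textit{Kawaguchi-Silverman conjecture for endomorphisms on several classes of varieties},
Adv. Math. \textbf{366} (2020), 107086.

\bibitem[MMSZ23]{MMSZ23}
Y.~Matsuzawa, S.~Meng, T.~Shibata and D.-Q.~Zhang,
\textit{Non-density of points of small arithmetic degrees},
J. Geom. Anal. \textbf{33} (2023); arXiv:2002.10976.

\bibitem[MY21]{MY21}
Y.~Matsuzawa and S.~Yoshikawa,
\textit{Int-amplified endomorphisms on normal projective surfaces},
Taiwanese J. Math. \textbf{25} (2021), 681--697.

\bibitem[MY22]{MY22}
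Y.~Matsuzawa and S.~Yoshikawa,
\textit{Kawaguchi-Silverman conjecture for endomorphisms on rationally connected varieties admitting an int-amplified endomorphism},
Math. Ann. \textbf{382} (2022), 1681--1704.

\bibitem[Men20]{Men20}
S.~Meng,
\textit{Building blocks of amplified endomorphisms of normal projective varieties},
Math. Z. \textbf{294} (2020), 1727--1747.

\bibitem[MWY25]{MWY25}
S.~Meng, L.~Wang and T.~Yang,
\textit{Dynamical Iitaka theory on Fano contractions},
arXiv:2506.16057.

\bibitem[MZ20]{MZ20}
S.~Meng and D.-Q.~Zhang,
\textit{Semi-group structure of all endomorphisms of a projective variety admitting a polarized endomorphism},
Math. Res. Lett. \textbf{27} (2020), 523--549.

\bibitem[MZ22]{MZ22}
S.~Meng and D.-Q.~Zhang,
\textit{Kawaguchi-Silverman conjecture for certain surjective endomorphisms},
Doc. Math. \textbf{27} (2022), 1605--1642.

\bibitem[MZg24]{MZg24}
S.~Meng and G.~Zhong,
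\textit{Kawaguchi-Silverman conjecture for int-amplified endomorphism},
arXiv:2408.00566.

\bibitem[Muk78]{Muk78}
S.~Mukai,
\textit{Semi-homogeneous vector bundles on an abelian variety},
J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[NZ10]{NZ10}
N.~Nakayama and D.-Q.~Zhang,
\textit{Polarized endomorphisms of complex normal varieties},
Math. Ann. \textbf{346} (2010), 991--1018.

\bibitem[NZ23]{NZ23}
B.~Nasserden and S.~Zotine,
\textit{Dynamics of endomorphisms for projective bundles on elliptic curves},
arXiv:2310.03313.

\bibitem[Sil17]{Sil17}
J.~H.~Silverman,
\textit{Arithmetic and dynamical degrees on abelian varieties},
J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 151--167.

\bibitem[Yos21]{Yos21}
S.~Yoshikawa,
\textit{Structure of Fano fibrations of varieties admitting an int-amplified endomorphism},
Adv. Math. \textbf{391} (2021), 107964.

\end{thebibliography}

\end{document}
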